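\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ord}{\operatorname{ord}}

\title{Poisson--Poincar\'e reduction for non-free actions in Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reduce the covariant bracket formulation of a Hamiltonian field theory by a proper vertical action that need not be free. The reduced equations are posed on the singular orbit space and use no connection. For analytic data and a regular Hamiltonian, we prove that reconstruction from the free orbits continues across the singular ones, except along an analytic set that is characteristic in codimensions one and two. For a Hamiltonian with positive definite Hessian in the momenta, it follows that every analytic reduced solution whose generic isotropy group is trivial, or just normal, comes from a weak solution on the universal cover. This solution is analytic outside a set of codimension three, and everywhere if the Hamiltonian is quadratic or the group is abelian. Examples show that neither convexity nor normality can be dropped.
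\end{abstract}

\textbf{70S05}; 70S10, 58D19, 35J47, 32B20.

\section{Introduction}

In Mechanics, reduction does not require the symmetry group to act freely. The orbit space of a proper action is singular, but it carries a Poisson bracket whose trajectories are the projections of the original ones \cite{OR,SL}. One reason is that a trajectory never changes its orbit type in phase space. Fields behave differently. A complex scalar field has nodes, and around them its reduced variables may define a multivalued phase.

In Field Theory, the reduction of the covariant bracket began with the Lie--Poisson theorem of Castrill\'on L\'opez and Marsden \cite{CM}. Berbel and Castrill\'on L\'opez extended it to free and proper vertical actions on arbitrary bundles \cite[Theorems 6.3 and 6.4]{BC}. They later removed the auxiliary principal connection for affine principal bundles \cite{BCaff} and for subgroups of a structure group \cite{BCsub}. The latter paper also characterizes reconstruction by the flatness of a connection, a condition known on the Lagrangian side \cite{CRS,EGHR}. All these results concern free actions. Algebras of observables, rather than solutions, are reduced in singular situations in \cite{BMR}.

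Without freeness, even an analytic map into an orbit space may lift only after blowing up its domain \cite{Rai}, so a positive result has to use the field equations. For the circle acting on $\mathbb C$, the obstruction is the quantization condition of quantum hydrodynamics \cite{Wal,KM}. The idea that regularity of the invariants can force this condition appears in \cite{Schm}. A precise result of the same kind for holomorphic functions of one variable is proved in \cite{MM}.

The aim of this article is to remove freeness from Poisson--Poincar\'e reduction. The only reduced unknown is a section of the orbit space: no frame, gauge field or higher jet is added, and no local lift is assumed to exist. Reduction for proper actions, and reconstruction over free orbits, hold for every smooth Hamiltonian and follow known lines. The main results concern reconstruction across singular orbits, in the analytic category. Theorem \ref{th:obstruction} shows, for a regular Hamiltonian of any signature, that the set where reconstruction fails is characteristic in codimensions one and two. Theorem \ref{th:convex} deduces the equivalence between the reduced and unreduced equations for convex Hamiltonians. For connected groups, Proposition \ref{prop:normal} shows that the condition imposed there on the isotropy is the exact one. Two questions remain open and are stated in Remark \ref{rem:open}.

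The contents are arranged as follows:
\begin{itemize}
\item Section \ref{sec:prelim} recalls the covariant bracket and the local structure of proper actions.
\item Section \ref{sec:reduced} defines the reduced equations and treats the free orbits.
\item Section \ref{sec:jets} shows that the differential invariants of a reconstructed field are meromorphic, and gives a criterion for reconstruction.
\item Section \ref{sec:tangential} estimates derivatives tangent to a submanifold, without using ellipticity.
\item Section \ref{sec:main} proves the main theorems.
\item Section \ref{sec:example} applies them to a complex scalar field, which also provides counterexamples.
\end{itemize}
Repeated indices are summed, and analytic means real analytic. The base $M$ is connected, oriented and of dimension $n$. It need not be compact.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Hamiltonian Systems}
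Let $P\to M$ be a fiber bundle; we only use that it is a submersion. Its polysymplectic bundle $\Pi=TM\otimes V^*P\otimes\bigwedge^nT^*M$ has coordinates $(x^i,y^a,p^i_a)$. A Hamiltonian system defines an $n$-form
$$\Theta_H=p^i_a\,dy^a\wedge d^{n-1}x_i-H\,d^nx$$
on $\Pi$. If the system is given by a density and a connection $\Lambda$, as in \cite{BC}, our local function $H$ includes the term $p^i_a\Lambda^a_i$. A section $p$ of $\Pi\to M$, with projection $\varphi:M\to P$, is a \emph{solution} if
\begin{equation}\label{eq:ham}
\C^a_i:=\partial_i\varphi^a-\frac{\partial H}{\partial p^i_a}=0,\qquad
\E_a:=\partial_ip^i_a+\frac{\partial H}{\partial y^a}=0 .
\end{equation}
It is a \emph{weak solution} if $\varphi$ is locally Lipschitz, $p$ is locally bounded, and \eqref{eq:ham} holds in the sense of distributions. We call $H$ \emph{regular} if its Hessian in the momenta is invertible, and \emph{convex} if this Hessian is positive definite. The inverse Hessian is denoted $A=(A^{ij})$. Up to a density factor, it is a symmetric bilinear form on $T^*M\otimes VP$ that depends on a point of $\Pi$.

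The observables are the Poisson $(n-1)$-forms
$$F=\theta_X+\omega=(p^i_aX^a+\omega^i)\,d^{n-1}x_i ,$$
where $X$ is a vertical vector field and $\omega$ is a horizontal form on $P$; see \cite[Proposition 4.3]{CM}. We use the connection-free bracket of \cite{GMM},
$$\{F,H\}=\Big(\frac{\partial F^i}{\partial x^i}+\frac{\partial F^i}{\partial y^a}\frac{\partial H}{\partial p^i_a}-X^a\frac{\partial H}{\partial y^a}\Big)d^nx,$$
which is $\{F,H\}\mathrm v+d^hF$ in the notation of \cite{BC}. Every section satisfies
\begin{equation}\label{eq:defect}
d(p^*F)-p^*\{F,H\}=\Big(\frac{\partial F^i}{\partial y^a}\,\C^a_i+X^a\E_a\Big)d^nx .
\end{equation}
Through each point of $\Pi$ there is a section satisfying \eqref{eq:ham} at that point, so \eqref{eq:defect} shows that the bracket is intrinsic.

For a form $\alpha$ on $P$, let $\alpha_H$ be the horizontal form on $\Pi$ obtained by substituting $(\partial H/\partial p^i_a)\,dx^i$ for $dy^a$. The map $\alpha\mapsto\alpha_H$ is an intrinsic algebra homomorphism, and $\varphi^*\alpha=p^*\alpha_H$ whenever $\C=0$.

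\subsection*{Proper Actions}
From now on a Lie group $G$ acts properly and vertically on $P$, and its lift to $\Pi$ preserves $\Theta_H$. We write $\kappa:\Pi\to\Pi/G$ for the projection.

By the tube theorem \cite{DK}, an orbit with isotropy group $K$ has a neighborhood isomorphic to an invariant open subset of
$$B\times Q,\qquad Q=G\times_KW .$$
Here $K$ is compact, $W$ is an orthogonal $K$-module, and $B\subset\R^n$ is a coordinate ball in $M$. The factor $B$ splits off because the coordinates of $M$ are invariant functions. The isomorphism is analytic if the action is, and $Q$ has an invariant analytic Riemannian metric.

We use the following classical facts. The invariant polynomials on a $K$-module are finitely generated. A set of generators defines a proper map that separates orbits, and their differentials span the conormal space of each free orbit. Smooth invariants are smooth functions of the generators \cite{Schw}. The equivariant polynomial maps from $W$ to a module $T$ form a finitely generated module over the invariants, and their values at $\zeta\in W$ span the subspace of $T$ fixed by $K_\zeta$.

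\section{The Reduced Equations}\label{sec:reduced}

A continuous section $r$ of $\Pi/G\to M$ is \emph{smooth}, or \emph{analytic}, if $f\circ r$ is so for every invariant smooth, or analytic, function $f$ on an invariant open subset of $\Pi$. Its projection to $P/G$ is denoted $\bar r$. The coefficients of an invariant horizontal form on $\Pi$ are invariant functions, so the form descends to $\Pi/G$ and can be pulled back by $r$. This applies to $\{F,H\}$ and $\alpha_H$ when $F$ and $\alpha$ are invariant, and it defines the reduced bracket.

\begin{definition}
A smooth section $r$ is a \emph{reduced solution} if
\begin{align}
d(r^*F)&=r^*\{F,H\}&&\text{for every invariant Poisson $(n-1)$-form $F$},\label{eq:R1}\\
d(r^*\alpha_H)&=r^*(d\alpha)_H&&\text{for every invariant $1$-form $\alpha$ on $P$}.\label{eq:R2}
\end{align}
A \emph{lift} of $r$ is a solution $p$, possibly local, with $\kappa\circ p=r$.
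\end{definition}

Using invariant cut-off functions, these equations also hold for $F$ and $\alpha$ defined over invariant open subsets of $P$. For free actions, \eqref{eq:R1} is the Poisson--Poincar\'e equation of \cite{BC}, and \eqref{eq:R2} is the flatness condition, written as a morphism condition in the spirit of \cite{Mar}.

\begin{proposition}\label{prop:free}
Let $H$ be any smooth invariant Hamiltonian.
\begin{enumerate}[(i)]
\item If $\C=0$ and $\E$ annihilates the invariant vertical vector fields, then $\kappa\circ p$ is a reduced solution. In particular, solutions project to reduced solutions.
\item If $r$ is a reduced solution and $\bar r(x)$ is a free orbit, then $r$ has a lift near $x$, unique up to an element of $G$. It is analytic if the action, $H$ and $r$ are.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from \eqref{eq:defect} and $\varphi^*\alpha=p^*\alpha_H$.

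For (ii), write $P=\Sigma\times G$ near the orbit. The form $\vartheta=g^{-1}dg$ is invariant and $d\vartheta=-\frac12[\vartheta,\vartheta]$. By \eqref{eq:R2}, the form $\beta=r^*\vartheta_H$ satisfies $d\beta=-\frac12[\beta,\beta]$. Hence $\gamma^{-1}d\gamma=\beta$ has a local solution $\gamma$, unique up to left translation, and the projection of a lift must be $\varphi=(\bar r,\gamma)$.

Let $p$ be the unique section over this $\varphi$ with $\kappa\circ p=r$. Then $\varphi^*\vartheta=p^*\vartheta_H$. Equation \eqref{eq:R1} for $F=f\,d^{n-1}x_i$ gives $\varphi^*df=p^*(df)_H$ for every invariant function $f$. These forms span $T^*P$, so $\C=0$. Invariant vertical fields span $VP$, so \eqref{eq:R1} and \eqref{eq:defect} give $\E=0$. Every step preserves analyticity.
\end{proof}

\begin{remark}
The section $\kappa\circ p$ does not change when $p(x)$ is replaced by $\gamma(x)p(x)$. Therefore the implication from the reduced to the unreduced equations in \cite[Theorem 6.3]{BC} must be understood up to reconstruction, and \eqref{eq:R2} is needed. For example, let $\R$ act by translations on the fibers of $\R^2\times\R$, with $H=\frac12|p|^2$. The reduced section $(p^1,p^2)=(-x^2,x^1)$ satisfies \eqref{eq:R1} and has no lift.
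\end{remark}

\section{Invariants of the Lifts}\label{sec:jets}

In this section and the next, the action and $H$ are analytic, $H$ is regular, and $r$ is an analytic reduced solution. We assume that the open set
$$U=\{x\in M:\bar r(x)\text{ is a free orbit}\}$$
is not empty. The \emph{obstruction set} $Z$ consists of the points near which $r$ has no analytic lift. By Proposition \ref{prop:free}, $Z\cap U=\emptyset$.

Take $x_0\in\overline U$ and a tube $B\times Q$ around $\bar r(x_0)$, with $B$ so small that $r(B)$ lies in the image of a compact subset of $\Pi$ over the tube. Let $\mathfrak m$ be a $K$-invariant complement of $\mathfrak k$ in $\mathfrak g$. Generators of the equivariant polynomial maps $W\to\mathfrak m\oplus W$ define invariant analytic vector fields $X_1,\dots,X_l$ on $Q$. At $q\in Q$ they span the $G_q$-fixed subspace of $T_qQ$. Put
$$S=\sum_b\langle X_b,\cdot\rangle X_b,\qquad \delta=(\det S)\circ\bar r .$$
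The tube contains a free orbit, so $K$ acts effectively on $W$. Hence $\det S(q)\neq0$ exactly when $G_q$ is trivial. Thus $U\cap B=\{\delta\ne0\}$, which is dense in $B$. It follows that $\overline U$ is open, so $U$ is dense in $M$ and $x_0$ can be any point.

We identify $T^*Q$ with $TQ$ and let $\nabla$ be the Levi-Civita connection. For a local lift and a word $I=i_1\cdots i_k$, write
$$\nabla^I\varphi=\nabla_{i_1}\cdots\nabla_{i_{k-1}}\partial_{i_k}\varphi,\qquad
\nabla^Ip^j=\nabla_{i_1}\cdots\nabla_{i_k}p^j,\qquad
D_k^2=\sum_{|I|=k}|\nabla^I\varphi|^2 .$$
A \emph{jet invariant} is a finite sum of invariant analytic tensor fields on $Q$ evaluated on such vectors. It does not depend on the lift, so it is a function on $U\cap B$. Its partial derivatives are again jet invariants.

\begin{lemma}\label{lem:mero}
Every jet invariant has the form $N/\delta^m$ with $N$ analytic on $B$.
\end{lemma}
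\begin{proof}
Let $\mathcal M$ consist of the finite sums $\sum c_b\,Y_b(\varphi)$, where the $Y_b$ are invariant analytic vector fields and the $c_b$ have the stated form. For $u=p^i$ or $u=\partial_i\varphi=\partial H/\partial p^i$ we have
$$u=\delta^{-1}\sum_b\langle X_b,u\rangle\operatorname{adj}(S)X_b .$$
Each $\langle X_b,u\rangle$ is an invariant analytic function on $\Pi$ composed with $r$, so $u\in\mathcal M$. The covariant derivative of an invariant field along another is invariant, so $\mathcal M$ is stable under each $\nabla_i$. Finally, an invariant tensor evaluated on invariant fields is an invariant function on $Q$, and its composition with $\bar r$ is analytic.
\end{proof}

By the choice of $B$, invariant tensors depending on a point of $\Pi$ are bounded along the lifts. In particular $D_1$ is bounded. Equations \eqref{eq:ham} give
$$\nabla_ip^i=b,\qquad \nabla_jp^i=A^{il}\nabla_j\partial_l\varphi+b^i_j,$$
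where $b$ and $b^i_j$ are such tensors. Differentiation and the Ricci identity then give the following, on any set where $D_1,\dots,D_{k-1}$ are bounded, $k\ge2$:
\begin{enumerate}[(E1)]
\item if $|I|\le k$, permuting the letters of $I$ changes $\nabla^I\varphi$ and $\nabla^Ip^i$ by $O(1)$;
\item if $1\le|I|\le k-1$, then $\nabla^Ip^i=A^{il}\nabla^I\partial_l\varphi+O(1)$;
\item if $|I|=k-2$, then $\nabla^I\nabla_ip^i=O(1)$, and hence $A^{il}\nabla^I\nabla_i\partial_l\varphi=O(1)$.
\end{enumerate}

\begin{proposition}\label{prop:criterion}
The set $Z$ is analytic. A point $x\in B$ lies outside $Z$ if and only if some sequence of points of $U$ tends to $x$ and has every $D_k$ bounded along it. The germs of analytic lifts form a covering of $M\setminus Z$, on whose fibers $G$ acts freely and transitively.
\end{proposition}
\begin{proof}
After shrinking $B$, there is $k\geq1$ such that $\delta$ vanishes to order at most $k$ at every point. Let $J^k$ be the space of $k$-jets of sections of $B\times(T^*Q)^{\oplus n}\to B$. Symmetrized covariant derivatives identify it with $B\times(G\times_KW_k)$ for a $K$-module $W_k$. Generators of the invariant polynomials on $W_k$ and $W_{k+1}$ give a finite family $\mathcal I$ of jet invariants. We show that the following are equivalent:
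\begin{enumerate}[(a)]
\item $x\notin Z$;
\item there is a sequence as in the statement;
\item every element of $\mathcal I$ extends analytically near $x$.
\end{enumerate}
Clearly (a) implies (b).

Assume (b), and let $f=N/\delta^m$ be a jet invariant. By (E2), each partial derivative of $f$ is bounded along the sequence. Along a diagonal subsequence they all converge, and the limits define a formal series $\hat f$ at $x$. The Leibniz rule gives $\hat f\delta^m=N$. A convergent series that formally divides another divides it in the ring of convergent series, so (c) holds.

Assume (c). The generators define proper maps that separate orbits. Therefore the classes of the jets of the lifts extend from $U$ to continuous sections $r^k$ of $J^k/G$ and $r^{k+1}$ of $J^{k+1}/G$ near $x$.

We claim that $r^k(x)$ is a free orbit. Suppose that $g\neq e$ fixes a jet $j$ in it. Choose a chart of $Q$ that linearizes the isotropy group of the target of $j$. The Taylor polynomial $\psi$ of the $Q$-component of $j$ then takes values in the fixed set of $g$, so $\det S\circ\psi=0$. The derivatives of $\det S\circ\psi$ at $x$, up to order $k$, are continuous invariant functions of $j$. By density of $U$ they equal those of $\delta$. This contradicts the choice of $k$.

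Thus, near $x$, the sections $r^k$ and $r^{k+1}$ are analytic maps into quotient manifolds. Write $J^k=\Sigma_k\times G$ near $r^k(x)$, and put $\vartheta=g^{-1}dg$. A $(k+1)$-jet determines a tangent $n$-plane in $J^k$. Evaluating $\vartheta$ on these planes and pulling back by $r^{k+1}$ gives an analytic form $\beta$ near $x$. On $U$ it equals $(j^kp)^*\vartheta$ for each local lift $p$, so $d\beta=-\frac12[\beta,\beta]$ everywhere by density. Solve $\gamma^{-1}d\gamma=\beta$. The analytic section $(r^k,\gamma)$ agrees, near each point of $U$, with the $k$-jet of a lift. Its projection to $\Pi$ is therefore a lift near $x$, which proves (a).

The points at which $\delta^m$ does not divide $N$ are the real points of the support of the coherent sheaf $(N,\delta^m)/(\delta^m)$. Hence $Z$ is analytic by (c). Finally, two analytic lifts on a connected open set differ by a unique element of $G$ near a point of $U$, and so they do everywhere.
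\end{proof}

\section{Tangential Derivatives}\label{sec:tangential}

The lifts may oscillate as they approach $Z$. We now show that their tangential derivatives are always one order less singular than the normal ones. The first lemma uses the splitting procedure from the formal theory of irregular singular points \cite{Was}.

Consider formal Laurent series in $t$ whose coefficients are analytic functions of $z$ in a connected open set. The order, denoted $\ord$, is the least power of $t$ whose coefficient does not vanish identically. It does not change when the open set is shrunk.

\begin{lemma}\label{lem:formal}
Let $\nabla_t=\partial_t+\Gamma_t$ and $\nabla_z=\partial_z+\Gamma_z$, where $\partial_z$ is one of the partial derivatives in $z$, and $\Gamma_t,\Gamma_z$ are real skew-symmetric matrices of such series. If $R=[\nabla_t,\nabla_z]$ has order at least $0$, then every vector $s$ of such series satisfies
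$$\ord\nabla_zs\ge\min\{\ord s,\ \ord(t\nabla_ts)\}.$$
\end{lemma}
\begin{proof}
We use induction on the size of the matrices. Put $m=\max\{1,-\ord\Gamma_t\}$. Pairing $\partial_t\Gamma_z-\partial_z\Gamma_t+[\Gamma_t,\Gamma_z]=R$ with $\Gamma_z$ in the trace inner product gives
$$\tfrac12\partial_t|\Gamma_z|^2=\langle\partial_z\Gamma_t+R,\Gamma_z\rangle .$$
If $\ord\Gamma_z=-\ell$ with $\ell\ge m$, the left side has order exactly $-2\ell-1$, while the right side has order at least $-2\ell$. Hence $\ord\Gamma_z\ge1-m$. This proves the lemma when $m=1$.

Let $m\ge2$ and $\Gamma_t=t^{-m}a+\cdots$, with $a\ne0$. After shrinking the open set and making an orthogonal change of frame, $a=\operatorname{diag}(0,a_1)$ with $a_1$ invertible. Then $[a,\cdot]$ is invertible on off-diagonal skew matrices. A change of frame $\exp(t^jT_j)$, with $j\ge1$ and $T_j$ skew and off-diagonal, changes $\Gamma_t$ by $t^{j-m}[a,T_j]$ plus terms of higher order. Successive changes therefore make $\Gamma_t$ block diagonal. They preserve the orders of vectors and the hypotheses.

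Let $\Gamma'$ be the off-diagonal part of $\Gamma_z$. The expression $\partial_t\Gamma'+[\Gamma_t,\Gamma']$ is the off-diagonal part of $R$, and it has order $\ord\Gamma'-m$ if $\Gamma'\neq0$. Thus $\ord\Gamma'\ge0$, and it suffices to prove the inequality for each diagonal block. The diagonal blocks satisfy the hypotheses, and the first is covered by induction. On the second, $\ord\nabla_ts=\ord s-m$ and $\ord\nabla_zs\ge\ord s+1-m$.
\end{proof}

The next estimate is an analogue, for connections, of Verdier's condition $(w)$ \cite{Ver}. Its proof uses monotonicity and definable choice for globally subanalytic sets \cite{DM}. It also uses the Puiseux theorem with parameters \cite{Paw}: if $f(\tau,z)$ is bounded and globally subanalytic on $(0,\varepsilon)\times\Omega$, with $\Omega$ open, then for some integer $q\geq1$ and some nonempty open $\Omega'\subset\Omega$, the function $f(t^q,z)$ extends analytically near $\{0\}\times\Omega'$.

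\begin{lemma}\label{lem:tangential}
Split the coordinates of $B$ as $x=(w,z)$, and let $s=\nabla^I\varphi$. For $z$ outside a nowhere dense set, there are $C,\varepsilon>0$ such that
$$|\nabla_{z^j}s|\le C\big(|s|+|w|\,|\nabla s|\big)$$
for all $j$ and all $(w,z)\in U$ with $0<|w|<\varepsilon$.
\end{lemma}
\begin{proof}
Fix $j$ and put $f=|\nabla_{z^j}s|^2/(|s|^2+|w|^2|\nabla s|^2)$, with $0/0=0$. By Lemma \ref{lem:mero}, $f$ is globally subanalytic over each relatively compact ball in $B$. So is the set of $z$ for which $f$ is unbounded as $w\to0$. Suppose that this set has interior.

Monotonicity and definable choice give points $(w(\tau,z),z)\in U$, with $|w(\tau,z)|=\tau$, along which $f\to\infty$ as $\tau\to0$, for all $z$ in an open set. Apply the Puiseux theorem to $w/\tau$, and double the exponent. We obtain a map
$$\sigma(t,z)=(w,z),\qquad w=t^qu(t^2,z),\qquad |u|=1,$$
with $u$ analytic up to $t=0$ and $q$ even. In particular,
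\begin{equation}\label{eq:wing}
|\partial_zw|+|t\partial_tw|\le C|w| .
\end{equation}

Continue a lift along $\sigma$ for $t>0$, and pull back $\varphi^*TQ$ and its connection. Choose $\dim Q$ of the fields $X_b$ that are independent at some point of the image of $\sigma$. Near a generic point of $t=0$, the function $\delta\circ\sigma$ and the leading Gram minors of these fields are even powers of $t$ times positive analytic functions. The Gram--Schmidt process therefore gives an orthonormal frame whose coefficients in these fields have poles only on $t=0$. By Lemma \ref{lem:mero}, the same holds for the components of $s$ and for the connection matrices, which are skew-symmetric. The curvature is bounded, since $D_1$ and $d\sigma$ are, so it has no pole.

Lemma \ref{lem:formal} now applies to the pulled-back connection $\nabla'$. For generic $z$ and small $t$ it gives $|\nabla'_{z^j}s|\le C(|s|+|t\nabla'_ts|)$. By \eqref{eq:wing}, both $\nabla'_{z^j}s-\nabla_{z^j}s$ and $t\nabla'_ts$ are $O(|w||\nabla s|)$. So $f$ is bounded along $\sigma(\cdot,z)$, a contradiction. A subanalytic set without interior is nowhere dense, which concludes the proof.
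\end{proof}

\section{Poisson--Poincar\'e Reduction}\label{sec:main}

\begin{definition}
Let $Y\subset M$ be a submanifold and $x\in Y$. Restrict the form $A$, at a point of the orbit $r(x)$, to $N^*_xY\otimes VP$, where $N^*Y$ is the conormal bundle. We call $Y$ \emph{non-characteristic} at $x$ if it has codimension one and this restriction is nondegenerate, or if it has codimension two and this restriction is definite. Otherwise, in these two codimensions, we call it \emph{characteristic}.
\end{definition}

\begin{theorem}\label{th:obstruction}
Let the action and $H$ be analytic, with $H$ regular. Let $r$ be an analytic reduced solution such that $\bar r$ meets a free orbit, and let $Z$ be its obstruction set.
\begin{enumerate}[(i)]
\item If $Z$ is an analytic submanifold of codimension one or two near $x_0\in Z$, then it is characteristic at $x_0$.
\item If $Z$ has codimension at least three, the pull-back of $r$ to the universal cover $\widetilde M$ is the reduction of a weak solution that is analytic outside the preimage of $Z$. Such a solution is unique up to $G$. Deck transformations act on it through a homomorphism $\pi_1(M)\to G$, and it descends to $M$ exactly when this homomorphism is trivial.
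\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $Z$ is non-characteristic at $x_0$. Take coordinates $(w,z)$ in which $Z=\{w=0\}$, on a neighborhood where it stays non-characteristic. By Baire's theorem, we can fix $z$ such that Lemma \ref{lem:tangential} holds for all words and $\delta(\cdot,z)\not\equiv0$. We shall prove by induction that every $D_k$ is bounded on the slice through $z$ as $w\to0$. Proposition \ref{prop:criterion} then gives $(0,z)\notin Z$, a contradiction.

Analytic lifts exist near each point of the punctured slice. So $D_k$ is continuous there, and Lemma \ref{lem:tangential} holds at all its points near $w=0$. Assume that $D_1,\dots,D_{k-1}$ are bounded, and write $D=D_k$ and $\rho=|w|$. Greek indices refer to the normal coordinates $w$. By (E1) and Lemma \ref{lem:tangential},
\begin{equation}\label{eq:tan}
\nabla^I\varphi=O(1+\rho D)\qquad\text{if $|I|=k$ and $I$ has a tangential letter.}
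\end{equation}
Let $D_\perp$ be the norm of the purely normal derivatives of order $k$. For small $\rho$, \eqref{eq:tan} and (E3) give
\begin{equation}\label{eq:normal}
D\le C(1+D_\perp),\qquad A^{\mu\nu}\nabla^I\nabla_\mu\partial_\nu\varphi=O(1+\rho D)\quad(|I|=k-2).
\end{equation}
In codimension one, $A^{ww}$ has bounded inverse. Hence $D\le C(1+\rho D)$, and $D$ is bounded.

In codimension two the lift may be multivalued around $w=0$, and we proceed in three steps. We suppose that $A$ is positive on the conormal plane; in the negative case one changes the sign of the current below.

\emph{Step 1: $D$ is square integrable.} For a purely normal word $I=\lambda I'$ of length $k-1$, put
$$F_I^\mu=\nabla^Ip^\mu-\mathbf 1_{\mu=\lambda}\,\nabla^{I'}\nabla_\nu p^\nu .$$
By (E1), $\nabla_\mu F^\mu_I=O(1)$. By (E3), the subtracted term equals $-\nabla^{I'}\nabla_{z^j}p^{j}+O(1)$, where $j$ runs over the tangential indices. This is $O(1+\rho D)$ by (E2) and \eqref{eq:tan}. The same two estimates and (E1) give
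$$F^\mu_I=A^{\mu\nu}\nabla_\nu\nabla^I\varphi+O(1+\rho D).$$
The current $\mathcal J^\mu=\sum_I\langle F^\mu_I,\nabla^I\varphi\rangle$ does not depend on the lift, so it is single valued on the punctured slice. For small $\rho$ it satisfies
$$|\mathcal J|\le C(1+D),\qquad
\partial_\mu\mathcal J^\mu\ge cD_\perp^2-C(1+\rho D)D-C\ge c'D^2-C .$$
Multiply by $\eta^2$, where $0\le\eta\le1$ has compact support in the punctured disc, and integrate by parts. Young's inequality gives $\int\eta^2D^2\le C+C\int|\nabla\eta|^2$. Logarithmic cut-off functions tend to $1$ on a smaller punctured disc and have bounded Dirichlet integral. Hence $D\in L^2$ near $w=0$.

\emph{Step 2: $D$ is bounded away from finitely many directions.} On the slice, $D^2=N/\delta^m$, and we may assume $N\not\equiv0$. Let $N_0$ and $\delta_0$ be the lowest homogeneous parts of $N$ and $\delta$. Then $N_0/\delta_0^m$ is a nonzero homogeneous rational function, of some degree $e$. It is nonnegative and is multiplied by $(-1)^e$ under $w\mapsto-w$, so $e$ is even. On some sector $D^2\ge c\rho^e$, so Step 1 gives $e>-2$. Therefore $e\ge0$. Thus $D$ is bounded near the origin on each closed sector that avoids the finitely many rays where $\delta_0=0$.

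\emph{Step 3: the remaining directions.} By resolution of singularities \cite{BM}, after a proper analytic modification of the disc both $D^2$ and the Jacobian are locally monomials, with integer exponents, times units. Consequently $D\in L^2$ implies $D\in L^{2+\varepsilon}$ for some $\varepsilon>0$. Likewise, $D$ is bounded near the origin if it is in $L^q$ near the origin for every $q<\infty$. So it suffices to prove the latter, for a fixed $q>2$, on a thin closed sector centered on one exceptional ray and containing no other.

The punctured sector is simply connected, so there is a lift along it. Its projection $\varphi$ is Lipschitz, and near the vertex it stays in one chart of $Q$. In this chart, covariant and ordinary derivatives of order $k$ differ by $O(1)$. Let
$$V_\mu=(\partial_\mu\partial^I\varphi)_{|I|=k-2},\qquad V=(V_1,V_2),$$
and write $\partial V$ for the gradient of $V$ in $w$. The gradients of $V$ and $p$ are $O(1+D)$, so they lie in $L^{2+\varepsilon}$. By Morrey's inequality, $V$ and $p$ are continuous up to the vertex. Let $A_0$ be the limit of $A$ there, and put
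$$\mathcal LV=(A_0^{\mu\nu}\partial_\mu V_\nu,\ \partial_1V_2-\partial_2V_1).$$
This is a square elliptic system with constant coefficients. Indeed, a vector in the kernel of its symbol at $\xi\ne0$ has the form $V_\nu=\xi_\nu v$ with $A_0^{\mu\nu}\xi_\mu\xi_\nu v=0$. From \eqref{eq:normal} we get $D\le C(1+|\partial V|)$ and $|\mathcal LV|\le o(1)|\partial V|+C$ as $\rho\to0$.

Let $\chi$ be a smooth function of the angle, supported inside the sector and equal to $1$ on its middle third. Let $\eta$ be a radial cut-off function equal to $1$ near the origin. Put $\widetilde V=\chi\eta\,(V-V(0))\in W^{1,2}(\R^2)$. Outside the middle third, Step 2 gives $|V-V(0)|\le C\rho$, while $|\partial\chi|\le C/\rho$. Therefore
$$\mathcal L\widetilde V=E\,\partial\widetilde V+f,$$
where $f$ is bounded with compact support and $E$ is a measurable matrix. The norm $\|E\|_\infty$ is as small as we wish if the support of $\eta$ is small.

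The operator $T=\partial\mathcal L^{-1}$ is a smooth Fourier multiplier of degree zero, so it is bounded on $L^2$ and $L^q$. We have $\partial\widetilde V=TE\,\partial\widetilde V+Tf$. When $E$ is small, this equation has a unique solution in $L^2$, and its Neumann series also converges in $L^q$. Hence $D\in L^q$ near the vertex. This completes the induction and proves (i).

(ii) Removing an analytic set of codimension at least three changes neither connectedness nor the fundamental group, by general position. So the covering of Proposition \ref{prop:criterion} has a section $p$ over the complement of the preimage of $Z$ in $\widetilde M$. This section is unique up to $G$, which gives the homomorphism and the criterion for descent.

In a ball, almost every segment avoids $Z$. As $D_1$ is bounded, $\varphi$ is Lipschitz there. Its values lie in the $G$-saturation of a compact subset of $Q$, which is complete, so $\varphi$ extends across $Z$. By properness, $p$ is locally bounded. Finally, $Z$ has zero $(n-1)$-dimensional Hausdorff measure. Hence there are cut-off functions that vanish near $Z$, tend to $1$ almost everywhere, and have gradients tending to $0$ in $L^1$. Inserting them in the weak form of \eqref{eq:ham} shows that $p$ is a weak solution.
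\end{proof}

For a convex Hamiltonian, no submanifold is characteristic, and $\bar r$ need not meet a free orbit. A \emph{generic isotropy group} of $r$ is an isotropy group of a point in an orbit $\bar r(x)$ that has the least possible dimension and, among those, the fewest components.

\begin{theorem}\label{th:convex}
Let the action and $H$ be analytic, with $H$ convex. Let $r$ be an analytic section of $\Pi/G$ with a generic isotropy group $K_*$ that is normal in $G$. The following are equivalent:
\begin{enumerate}[(i)]
\item $r$ is a reduced solution;
\item the pull-back of $r$ to $\widetilde M$ is the reduction of a weak solution that is analytic outside an analytic set of codimension at least three.
\end{enumerate}
This solution is unique up to $G/K_*$. It is analytic everywhere in each of the following cases:
\begin{enumerate}[(a)]
\item $n\le2$;
\item $H$ is a polynomial of degree two in the momenta;
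\item the isotropy groups have abelian identity components.
\end{enumerate}
\end{theorem}

\begin{proof}
That (ii) implies (i) follows from Proposition \ref{prop:free} and continuity. Assume (i).

\emph{Reduction to $K_*=\{e\}$.} Near a point with isotropy $K_*$, the isotropy groups along $r$ are conjugate to subgroups of $K_*$. By minimality and normality they equal $K_*$. Consider a tube $B\times(G\times_KW)$ with $K\supset K_*$. Split $W=W'\oplus W''$, where $W'$ is the subspace fixed by $K_*$. Both summands are $K$-invariant, and the fixed set $P^{K_*}$ is given by $\zeta''=0$. Since $|\zeta''|^2\circ\bar r$ is analytic and $M$ is connected, $\bar r$ takes values in $P^{K_*}/G$ everywhere.

The Euler field $X$ of $W''$ is invariant, and $r^*\theta_X=0$. Let $p''$ denote the momenta conjugate to $\zeta''$. Then \eqref{eq:R1} gives
$$\Big\langle p'',\frac{\partial H}{\partial p''}\Big\rangle=0\quad\text{along } r .$$
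At $\zeta''=0$, with the other variables fixed, $H$ is strictly convex and $K_*$-invariant in $p''$. As $W''$ has no nonzero fixed vector, $p''=0$ is a critical point. So the displayed pairing is positive unless $p''=0$. Thus $r$ takes values in the quotient of the polysymplectic bundle of $P^{K_*}$.

On that bundle, $\partial H/\partial p''$ and $\partial H/\partial\zeta''$ vanish by symmetry. Hence the solutions of the restricted system are solutions on $P$. Its invariant functions, vector fields and forms extend to the tube by making them independent of $\zeta''$ and $p''$, and the brackets restrict. So $r$ is an analytic reduced solution for the action of $G/K_*$ on $P^{K_*}$, and it meets a free orbit. Convexity and conditions (a)--(c) are inherited.

\emph{Existence and uniqueness.} We may now assume that $K_*$ is trivial. An analytic set is a manifold of its top dimension near some point. So Theorem \ref{th:obstruction}(i) shows that $Z$ has codimension at least three. Theorem \ref{th:obstruction}(ii) gives the solution. It is unique up to $G$, because the complement of such a set is connected. In case (a), $Z$ is empty. In the other cases it suffices, by Proposition \ref{prop:criterion}, to show that the weak solution is smooth.

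\emph{Case (b).} In a chart, $\partial_i\big(A^{il}(x,\varphi)\partial_l\varphi+c^i(x,\varphi)\big)$ is a smooth function of $(x,\varphi,d\varphi)$, and is therefore bounded. The coefficients are Lipschitz and elliptic. Linear theory gives $\varphi\in C^{1,\epsilon}$, and Schauder estimates then give $\varphi\in C^\infty$.

\emph{Case (c).} The Legendre transform of $H$ is a smooth Lagrangian with positive definite Hessian, defined on an open set with convex fibers. We use the standard regularity theory for Lipschitz weak solutions of its Euler--Lagrange equations \cite[Chapters II and VI]{Gia}. Such a solution satisfies $\int_{B_\rho}|d^2\varphi|^2\le C\rho^{n-2}$ on small balls. Moreover, it is smooth near each point where the mean square oscillation of $d\varphi$ on $B_\rho$ has lower limit zero as $\rho\to0$.

Fix $x_0$, and let $K$ be the isotropy group of $y_0=\varphi(x_0)$. Use a chart in which $K$ acts orthogonally. By continuity of $r$, all accumulation points of $p(x)$ as $x\to x_0$ lie in a single $K$-orbit. The maps $p(x_0+\rho\,\cdot)$ are bounded in $W^{1,2}$ of the unit ball. Along a sequence $\rho\to0$ they converge in $L^2$ to a map $\pi\in W^{1,2}$ with values in that orbit. The rescaled gradients of $\varphi$ converge to $v=(\partial H/\partial p)(x_0,y_0,\pi)$, and
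$$\partial_i\pi^i=0,\qquad\partial_lv_i=\partial_iv_l .$$
Almost everywhere we have $\partial_l\pi=\xi_l\pi$ and $\partial_lv=\xi_lv$ for some $\xi_l\in\mathfrak k$. These are commuting skew-symmetric matrices. So, for each fixed $l$,
$$\langle\partial_l\pi^i,\partial_lv_i\rangle=\langle\xi_l\pi^i,\xi_iv_l\rangle=\langle\xi_i\pi^i,\xi_lv_l\rangle=0 .$$
The left side is the Hessian of $H$ evaluated on $\partial_l\pi$. Hence $\pi$ and $v$ are constant. The mean square oscillation of $d\varphi$ thus tends to zero along the sequence, and $\varphi$ is smooth near $x_0$.
\end{proof}

In particular, if $G$ is abelian, $H$ is convex and $M$ is simply connected, then $\kappa$ induces a bijection between $G$-orbits of analytic solutions and analytic reduced solutions. The last result of this section shows that normality is the right hypothesis.

\begin{proposition}\label{prop:normal}
Let a connected group $G$ act properly and analytically, by isometries, on an analytic Riemannian manifold $Q$. Let $P=\R^n\times Q$ and $H=\frac12\sum_i|p^i|^2$. All local analytic reduced solutions have local lifts if and only if all isotropy groups are normal.
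\end{proposition}
\begin{proof}
Sufficiency is Theorem \ref{th:convex}(b). Conversely, let $K$ be an isotropy group that is not normal. Then $K$ acts nontrivially on $\mathfrak g/\mathfrak k$. Otherwise its fixed set in the connected manifold $G/K$ would be open and closed, and $K$ would be normal.

Let $N$ be the stratum of orbit type $K$. The spaces $(T_qQ)^{G_q}$ form a proper analytic subbundle $F$ of $TN$, which contains the values along $N$ of all invariant vector fields. Let $\mathrm{pr}$ be the orthogonal projection of $TN$ onto the complement of $F$. Solve
$$\nabla^N_t\dot c=\mathrm{pr}\,\dot c,\qquad \mathrm{pr}\,\dot c(0)\ne0 ,$$
for a curve $c$ in $N$. Its acceleration in $Q$ is orthogonal to $F$, and $|\dot c|$ is strictly increasing for small $t$. Put $\varphi(x)=c(x^1)$, $p^1=\dot c(x^1)$, and $p^i=0$ for $i>1$. By Proposition \ref{prop:free}(i), $\kappa\circ p$ is an analytic reduced solution. Any lift also has $p^i=0$ for $i>1$, so it is a geodesic in the variable $x^1$ and $|p^1|$ is constant. This is impossible.
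\end{proof}

\section{Example: complex scalar field}\label{sec:example}

Let $U(1)$ act on $P=\R^n\times\mathbb C$ by rotations, and take
$$H=\tfrac12g_{ij}\operatorname{Re}(\bar p^ip^j)+V(|\varphi|^2),$$
where $g$ is a constant metric of any signature and $V$ is analytic. The invariant polynomials are generated by
\begin{equation}\label{eq:invariants}
|\varphi|^2,\qquad\bar\varphi p^i,\qquad\bar p^ip^j .
\end{equation}
The singular orbits are the nodes $\varphi=0$, and $A=g^{-1}\otimes\mathrm{Id}$. A hypersurface is characteristic where it is null. A submanifold of codimension two is characteristic where $g^{-1}$ is not definite on its conormal plane.

If $g$ is Euclidean, Theorem \ref{th:convex} says that every analytic reduced solution on $\R^n$ comes from an analytic field $\varphi$, unique up to a constant phase. If $g$ is Lorentzian, suppose that the nodes form locally a timelike analytic submanifold of codimension two. By Theorem \ref{th:obstruction}, $Z$ has smaller dimension there. So lifts exist near generic nodes, and the circulation of the phase around them belongs to $2\pi\mathbb Z$.

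We end with three counterexamples, all with $V=0$. In each of them the reduced equations hold on a dense open set, and hence everywhere by continuity.

\emph{A characteristic hypersurface.} Let $n=2$, $g=\operatorname{diag}(1,-1)$ and $u=x^1-x^2$. The field $\varphi=u^2e^{i/u}$ solves the wave equation for $u\ne0$, and
$$|\varphi|^2=u^4,\qquad\bar\varphi\varphi'=u^2(2u-i),\qquad|\varphi'|^2=4u^2+1 .$$
So the reduced solution is polynomial. Since $|\varphi''|\to\infty$ as $u\to0$, the set $Z$ is the null line $u=0$.

\emph{A characteristic set of codimension two.} Let $n=4$, and let $g$ have signature $(2,2)$ with $g^{11}=g^{12}=g^{22}=0$. Every function of $(x^1,x^2)$ is a solution. In polar coordinates on this plane, take $\varphi=\rho^2e^{i\lambda\theta}$ with $\lambda\in\R\setminus\mathbb Z$. Then $e^{-i\lambda\theta}d\varphi=2\rho\,d\rho+i\lambda\rho^2d\theta$ is a polynomial form, so the invariants \eqref{eq:invariants} are polynomials. The holonomy around $\rho=0$ is $e^{2\pi i\lambda}\neq1$, and not even a weak lift exists near that set. Together with the previous example, this shows that both codimensions in Theorem \ref{th:obstruction}(i) occur, and that Theorem \ref{th:convex} fails without convexity.

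\emph{Finite differentiability.} Let $g$ be Euclidean, $n=2$, and $\varphi=(x^1+ix^2)^\lambda$ with $\lambda>1$ not an integer. The invariants are of class $C^k$ as soon as $2\lambda-2>k$, but there is no lift near the origin. So analyticity of $r$ cannot be replaced by any finite order of differentiability.

\begin{remark}\label{rem:open}
We have not determined whether Theorem \ref{th:convex} holds for reduced sections that are only $C^\infty$. Nor have we determined whether its exceptional set of codimension at least three can be nonempty. For general convex Lagrangians, Lipschitz solutions can be singular \cite{SY}. An example here would need $n\ge3$, a Hamiltonian that is not quadratic, and an isotropy group with non-abelian identity component.
\end{remark}

\end{document}
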